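\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\TT{{\mathbb T}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\HS{{\rm HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A sharp Beurling theorem for almost-invariant subspaces]
{A sharp Beurling theorem for almost-invariant subspaces of the shift operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representation of nearly invariant subspaces of finite defect due to Chalendar, Gallardo-Guti\'errez and Partington is shown to hold whenever the defect operator is of trace class, and to fail in every operator ideal not contained in the trace class. The subspaces for which it holds are parametrized, one-to-one, by inner divisors of Schur functions. We also classify the almost-invariant subspaces of the bilateral shift, answering a question of the same authors.
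\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a bounded operator on a complex Banach space. A subspace $M$ (subspaces are always closed) is \emph{almost-invariant} for $A$ if $AM\subset M+F$ for some finite-dimensional $F$, and the least possible $\dim F$ is its \emph{defect}. The notion has content only for \emph{half-spaces}, whose dimension and codimension are both infinite. Their study was begun by Androulakis, Popov, Tcaciuc and Troitsky \cite{APTT}. Popov and Tcaciuc \cite{PT} proved that almost-invariant half-spaces always exist in infinite-dimensional reflexive spaces, and Tcaciuc \cite{Tc} removed the reflexivity.

For the shift $S$ on the Hardy space $H^2$ one expects a description of all such subspaces, on the model of Beurling's theorem. Say that $M$ is \emph{nearly $S^*$-invariant with defect $m$} if $S^*(M\cap zH^2)\subset M\oplus F$, where $F\perp M$ and $\dim F=m$. For $m=0$, Hitt \cite{Hi} showed that $M$ is the image of an $S^*$-invariant subspace under an isometric multiplier, and Sarason \cite{Sa} determined the multipliers that occur. For finite $m$, Chalendar, Gallardo-Guti\'errez and Partington \cite[Theorem 3.2]{CGP} proved that $M$ consists of the functions
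\begin{equation}\label{eq:cgp}
f=k_0f_0+z\sum_{j=1}^m k_je_j,\qquad (k_0,\dots,k_m)\in K,\qquad\text{with}\quad \|f\|^2=\sum_{j=0}^m\|k_j\|^2 .
\end{equation}
Here $K$ is a backward shift invariant subspace, $(e_j)$ is an orthonormal basis of $F$, and $f_0$ is the normalized reproducing kernel of $M$ at $0$. The terms with index $0$ are omitted if $M\subset zH^2$.

This theorem was extended to $\CC^d$-valued functions by Chattopadhyay, Das and Pradhan \cite{CDP} and by O'Loughlin \cite{OL}, following the case $m=0$ in \cite{CCP}. It has since been recast through finite-rank perturbations of $S^*$ by Das and Sarkar \cite{DS}, and through products of Toeplitz and Hankel operators by Gu, Hwang, Kim, Lee and Park \cite{Gu}. A version for the real Hardy space is in \cite{KLS}. In all these works the defect is finite. Their converse statements are also conditional, since one must already know that the multiplier is isometric on $K$, or has closed range there. Sarason's criterion for isometry was extended to square matrix inner functions by Chevrot \cite{Ch}, in the setting of defect $0$; see also Aleksandrov \cite{Al}.

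Our purpose is to find the exact range of validity of \eqref{eq:cgp} and to turn it into a parametrization. First, we show that \eqref{eq:cgp} holds with $m=\infty$ as soon as the operator $P_{M^\perp}S^*|_M$ is of trace class, and that no weaker condition on its singular values suffices. Secondly, we list without repetition all the subspaces for which \eqref{eq:cgp} holds. For finite defect the list reads
\[
M=a\,(I-z\Theta\beta)^{-1}K_\Theta ,
\]
where $\Theta$ and $\binom{\beta}{a}$ are matrix inner functions, $\|\Theta(0)\|<1$, and one scalar normalization is imposed, which holds generically. Thirdly, we solve the problem that closes \cite{CGP}, by classifying the half-spaces of finite defect for the bilateral shift on $L^2(\TT)$.

Section \ref{sec:2} runs Hitt's algorithm without any hypothesis on the defect, and contains the trace class theorem and its sharpness. The parametrization is obtained in Section \ref{sec:3}, and Section \ref{sec:4} is devoted to the bilateral shift.

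\section{A first approach: Hitt's algorithm with infinite defect}\label{sec:2}

Let $E$ be a separable Hilbert space, and let $H^2(E)\subset L^2(E)$ be the $E$-valued Hardy and Lebesgue spaces for normalized arc length $\sigma$ on the unit circle $\TT$. Multiplication by $z$ is denoted by $U$ on $L^2(E)$ and by $S$ on any Hardy space. An operator is \emph{nuclear} if it is of trace class, that is, a product of two Hilbert--Schmidt operators. A contraction is \emph{stable} if its powers tend strongly to $0$.

Given a subspace $M\subset H^2(E)$, put
\begin{gather*}
M_0=M\cap zH^2(E),\qquad W=M\ominus M_0,\\
T=P_MS^*|_M,\qquad D=S^*|_M-T,\qquad T_0=TP_{M_0}.
\end{gather*}
We call $D$ the \emph{defect operator}. Its rank is the defect of $M$ for $S^*$, and the rank of $D|_{M_0}$ is the least defect of near invariance. Evaluation at $0$ is injective on $W$, so $\dim W\le\dim E$. Fix a subspace $F\subset H^2(E)\ominus M$ containing $DM_0$, and define
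\[
\Phi(z):W\oplus F\to E,\qquad \Phi(z)(w,e)=w(z)+ze(z)\qquad(z\in\DD).
\]

\begin{definition}
The subspace $M$ has a \emph{Hitt representation} if there is an $S^*$-invariant subspace $K\subset H^2(W\oplus F)$ that is mapped isometrically onto $M$ by $k\mapsto\Phi k$.
\end{definition}

For $E=\CC$, written in orthonormal bases, this is \eqref{eq:cgp} with $m=\dim F\le\infty$. The next proposition shows that the choice of $F$ is immaterial.

\begin{proposition}\label{prop:alg}
The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ has a Hitt representation;
\item[(b)] $M=\Phi K$ for some $S^*$-invariant subspace $K\subset H^2(W\oplus F)$;
\item[(c)] $T_0$ is stable.
\end{enumerate}
Moreover, $T$ and $T_0$ are always completely non-unitary.
\end{proposition}

\begin{proof}
We begin with the algorithm of \cite{Hi,CGP}. For $f\in M$ let $Cf=(P_Wf,DP_{M_0}f)$. Then $f=\Phi Cf+zT_0f$ and $\|f\|^2=\|Cf\|^2+\|T_0f\|^2$. Iterate, and note that $z^nT_0^nf\to0$ pointwise on $\DD$. The function $k_f=\sum_{n\ge0}z^nCT_0^nf$ therefore satisfies
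\begin{equation}\label{eq:alg}
f=\Phi k_f,\qquad \|f\|^2=\|k_f\|^2+\lim_n\|T_0^nf\|^2,\qquad k_{T_0f}=S^*k_f .
\end{equation}
So (c) implies (a), which implies (b).

Assume (b). Let $k\in K$, $f=\Phi k$ and $k(0)=(w,e)$. Then $f=w+z(e+\Phi S^*k)$, where $\Phi S^*k\in M$ and $e\perp M$. As $f-w\in M_0$, this forces $k(0)=Cf$ and $\Phi S^*k=T_0f$. By induction $k=k_f$. Thus $f\mapsto k_f$ is a bounded bijection of $M$ onto $K$, and $T_0$ is similar to $S^*|_K$. This gives (c).

Finally, if $\|T_0^nf\|=\|f\|$ for all $n$, then $k_f=0$ and so $f=0$. If $\|T^nf\|=\|f\|$ for all $n$, then $T^nf=S^{*n}f\to0$, and again $f=0$.
\end{proof}

In \cite{CGP} stability comes from a lemma of Benhida and Timotin \cite{BT} on finite-rank perturbations. We use instead two lemmas modelled on the Kato--Rosenblum theorem \cite[Chapter X]{Ka}; see \cite{LT} for a related result on contractions. Call a contraction \emph{absolutely continuous} if its unitary part has absolutely continuous spectral measure. The same is then true of its minimal unitary dilation \cite[Theorem II.6.4]{SNF}. For any contraction $A$, Parseval's identity gives
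\begin{equation}\label{eq:abel}
(1-r^2)\int_\TT\|(I-r\zeta A)^{-1}f\|^2\,d\sigma(\zeta)=(1-r^2)\sum_{n\ge0}r^{2n}\|A^nf\|^2\longrightarrow\lim_n\|A^nf\|^2
\end{equation}
as $r\to1^-$.

\begin{lemma}\label{lem:dense}
Let $A$ be an absolutely continuous contraction on a Hilbert space $\cX$. For each $f$ in a dense subset of $\cX$ there is $N<\infty$ such that
\begin{equation}\label{eq:dense}
(1-|\lambda|^2)\|(I-\lambda A)^{-1}f\|^2\le N,\qquad \sum_{n\ge0}\|YA^nf\|^2\le N\|Y\|_\HS^2
\end{equation}
for all $\lambda\in\DD$ and all Hilbert--Schmidt operators $Y:\cX\to\ell^2$.
\end{lemma}

\begin{proof}
Let $\widehat A$ be the minimal unitary dilation, let $h\in\cX$, and let $w\,d\sigma$ be the spectral measure of $h$ for $\widehat A$. Take the outer function $\varphi_N$ with $|\varphi_N|^2=\min(1,N/w)$ and $\varphi_N(0)>0$. As $N\to\infty$ we have $\varphi_N(0)\to1$, so $\varphi_N\to1$ boundedly in measure. Put $x=\varphi_N(\widehat A)h$ and $f=P_\cX x=\varphi_N(A)h$. Then $f\to h$ as $N\to\infty$.

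We have $A^nf=P_\cX\widehat A^nx$ for $n\ge0$, and the spectral measure of $x$ is at most $N\sigma$. The first inequality follows because the Poisson kernel has integral $1$. Also $\|\sum c_n\widehat A^nx\|^2\le N\sum|c_n|^2$. By duality $\sum_n|\langle A^nf,y\rangle|^2\le N\|y\|^2$ for $y\in\cX$. Summing over the rows of $Y$ gives the second inequality.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $V$ be a stable contraction on a Hilbert space, and let $A$ be a completely non-unitary contraction on a subspace $\cX$ of that space. If $V|_\cX-A$ is nuclear, then $A$ is stable.
\end{lemma}

\begin{proof}
Factor $V|_\cX-A=XY$ through $\ell^2$, with $X$ and $Y$ Hilbert--Schmidt. It suffices to prove that $A^nf\to0$ when $f$ satisfies \eqref{eq:dense}. The vector $h_\lambda=(I-\lambda A)^{-1}f$ obeys
\[
h_\lambda=(I-\lambda V)^{-1}f-\lambda(I-\lambda V)^{-1}XYh_\lambda .
\]
By the Cauchy--Schwarz inequality, Parseval's identity and \eqref{eq:dense},
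\begin{multline*}
\int_\TT(1-r^2)^{1/2}\|h_{r\zeta}\|\,d\sigma(\zeta)\le\Big((1-r^2)\sum_nr^{2n}\|V^nf\|^2\Big)^{1/2}\\
+N^{1/2}\|Y\|_\HS\Big((1-r^2)\sum_nr^{2n}\|V^nX\|_\HS^2\Big)^{1/2}.
\end{multline*}
Since $V$ is stable, $\|V^nf\|$ and $\|V^nX\|_\HS$ tend to $0$. Hence the right side tends to $0$ as $r\to1^-$. The integrand on the left is bounded by $N^{1/2}$, so the integral of its square also tends to $0$. Now apply \eqref{eq:abel}.
\end{proof}

\begin{theorem}\label{thm:nuclear}
Let $M$ be a subspace of $H^2(E)$.
\begin{enumerate}
\item[(i)] If $D$ is nuclear, then $T$ is stable.
\item[(ii)] If $\dim E<\infty$, then $M$ has a Hitt representation if and only if $T$ is stable. In particular, it has one whenever $D|_{M_0}$ is nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Lemma \ref{lem:stable} with $V=S^*$ and $A=T$. In (ii) the operator $T-T_0=TP_W$ has finite rank, so by the same lemma $T$ is stable if and only if $T_0$ is. Also $D$ is nuclear if and only if $D|_{M_0}$ is. The result follows from Proposition \ref{prop:alg}.
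\end{proof}

The trace class is the exact threshold, already for scalar functions.

\begin{theorem}\label{thm:sharp}
Let $s_1\ge s_2\ge\dots>0$ and $\sum s_j=\infty$. There is a subspace $M\subset zH^2$ with no Hitt representation, whose defect operator is compact and has $j$-th singular value at most $s_j$ for every $j$.

Consequently, given a two-sided ideal $\mathcal I$ of operators on $H^2$, every subspace with $DP_M\in\mathcal I$ has a Hitt representation if and only if $\mathcal I$ is contained in the trace class.
\end{theorem}

\begin{proof}
We may assume that $s_1\le1$. Choose integers $0=N_0<N_1<\cdots$ such that $\tau_p=\sum_{N_{p-1}<j\le N_p}s_j\ge2^p$ for $p\ge1$. Put
\[
t_j=\frac{\pi s_j}{2\tau_p}\qquad(N_{p-1}<j\le N_p).
\]
In the $p$-th block the $t_j$ add up to $\pi/2$, and $t_j\le\min(s_j,2^{-p-1}\pi)$. Hence $\sum t_j^2<\infty$ and $\rho=\prod\cos t_j>0$.

Let $A_0=0$ and $A_p=A_{p-1}+N_p+1$. The integers $A_p-j$, with $p\ge1$ and $0\le j\le N_p$, are positive and distinct. So the spaces
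\[
L_j=\overline{\rm span}\{z^{A_p-j}:p\ge1,\ N_p\ge j\}\qquad(j\ge0)
\]
are mutually orthogonal subspaces of $zH^2$. For $N_{p-1}\le j\le N_p$ define the unit vector
\[
u_j=\cos\phi\;z^{A_p-j}+\sin\phi\;z^{A_{p+1}-j}\in L_j,\qquad\text{where}\quad\phi=\sum_{N_{p-1}<i\le j}t_i .
\]
The two definitions of $u_{N_p}$ agree, both giving $z^{A_{p+1}-N_p}$. For $N_{p-1}\le j<N_p$, and hence for every $j\ge0$, the formula shows that
\begin{equation}\label{eq:uj}
S^*u_j\in L_{j+1},\qquad zu_{j+1}\in L_j,\qquad\langle S^*u_j,u_{j+1}\rangle=\cos t_{j+1}.
\end{equation}

Let $M$ be the closed span of the $u_j$, so that $M_0=M$ and $T_0=T$. By \eqref{eq:uj}, $Tu_j=\cos t_{j+1}\,u_{j+1}$. The vectors $Du_j\in L_{j+1}$ are mutually orthogonal, with norms $\sin t_{j+1}$. Thus $D$ is compact, and its $j$-th singular value is at most $\sup_{i\ge j}\sin t_i\le s_j$. On the other hand $\|T^nf\|\ge\rho\|f\|$ for all $f\in M$ and all $n$. By Proposition \ref{prop:alg} there is no Hitt representation.

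An ideal not contained in the trace class contains a compact operator with non-summable singular values, and with it every operator whose singular values are smaller. Together with Theorem \ref{thm:nuclear}, this proves the last assertion.
\end{proof}

By Proposition \ref{prop:alg}(b), these examples cannot be represented even if the norm identity in \eqref{eq:cgp} is abandoned.

\begin{remark}
The condition $\dim E<\infty$ in Theorem \ref{thm:nuclear}(ii) is needed even when $D|_{M_0}=0$, so Hitt's theorem itself fails in infinite multiplicity. Let $E=\CC\oplus\ell^2$, let $(\epsilon_j)_{j\ge0}$ be an orthonormal basis of $\ell^2$, and put
\[
v_j=\cos(2^{-j})\,u_j\oplus\sin(2^{-j})\,\epsilon_j\in H^2(E).
\]
By \eqref{eq:uj}, the planes ${\rm span}\{v_j,zv_{j+1}\}$ are mutually orthogonal. Let $M$ be their orthogonal sum. The vectors $v_j(0)$ are non-zero and orthogonal, so $M_0$ is spanned by the $zv_{j+1}$, and $S^*M_0\subset M$. However,
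\[
T_0v_j=\cos(2^{-j})\cos(2^{-j-1})\cos t_{j+1}\;v_{j+1},
\]
and the product of these weights is positive. Hence $T_0$ is not stable.
\end{remark}

\section{Classification of nearly invariant subspaces by inner functions}\label{sec:3}

In Beurling's theorem the generator of $M$ spans $M\ominus zM$. For an arbitrary subspace $M\subset L^2(E)$ we replace that space by
\[
\cG(M)=\overline{M+zM}\ominus zM .
\]
We shall fix a subspace $\cG\subset L^2(E)$ and look for all $M$ with $\cG(M)=\cG$. Put
\[
P=P_\cG,\qquad R=U^*(I-P),\qquad(\cO f)(\lambda)=P(I-\lambda R)^{-1}f=\sum_{j\ge0}\lambda^jPR^jf .
\]
When $\dim\cG=1$, this is essentially the rank-one perturbation used by Sarason \cite{Sa}. Iterating the orthogonal decomposition $f=Pf+zRf$ gives
\begin{equation}\label{eq:iter}
f=\sum_{j<n}z^jPR^jf+z^nR^nf,\qquad\|f\|^2=\|\cO f\|^2+\lim_n\|R^nf\|^2 .
\end{equation}
Thus $\cO:L^2(E)\to H^2(\cG)$ is a contraction, and clearly $\cO R=S^*\cO$.

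\begin{lemma}\label{lem:G}
A subspace $M\subset L^2(E)$ satisfies $\cG(M)=\cG$ if and only if
\begin{equation}\label{eq:three}
RM\subset M,\qquad \bar z\cG\perp M,\qquad\overline{PM}=\cG .
\end{equation}
In that case $R|_M=P_MU^*|_M$ and $P|_M=UP_{M^\perp}U^*|_M$.
\end{lemma}

\begin{proof}
If $\cG(M)=\cG$ and $f\in M$, then $f-Pf=P_{zM}f=UP_MU^*f$. This gives the two formulas and $RM\subset M$. The other two conditions follow from $\overline{M+zM}=zM\oplus\cG$. Conversely, \eqref{eq:three} and $f=zRf+Pf$ give $\overline{M+zM}=zM\oplus\overline{PM}=zM\oplus\cG$.
\end{proof}

The \emph{Schur function} of $\cG$ is the analytic function $b=b_\cG$, with values in the operators on $\cG$, given by $bc=\cO(\bar zc)$ for $c\in\cG$. Write $B=zb$, and let $\cT_B$ be multiplication by $B$ on $H^2(\cG)$. For $\dim\cG=1$ the next lemma is due to Sarason \cite{Sa}, and a matrix version is in \cite{Ch}.

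\begin{lemma}\label{lem:b}
The function $b$ is contractive on $\DD$, and $\cO\cO^*=I-\cT_B\cT_B^*$. Moreover, $b$ is determined by
\begin{equation}\label{eq:b}
(I-\lambda b(\lambda))^{-1}=P(I-\lambda U^*)^{-1}|_\cG\qquad(\lambda\in\DD).
\end{equation}
\end{lemma}

\begin{proof}
Let $O(\lambda)=P(I-\lambda R)^{-1}:L^2(E)\to\cG$. We have
\[
O(\lambda)|_\cG=I,\qquad\lambda O(\lambda)R=O(\lambda)-P,\qquad U^*PU=I-RR^* .
\]
Therefore
\[
B(\lambda)B(\mu)^*=\lambda\bar\mu\,O(\lambda)(I-RR^*)O(\mu)^*=I-(1-\lambda\bar\mu)O(\lambda)O(\mu)^* .
\]
So $B$ is contractive, and so is $b$ by the Schwarz lemma. Tested on reproducing kernels, the same identity says that $\cO\cO^*=I-\cT_B\cT_B^*$. Finally, compress to $\cG$ the resolvent identity
\[
(I-\lambda U^*)^{-1}=(I-\lambda R)^{-1}+\lambda(I-\lambda R)^{-1}U^*P(I-\lambda U^*)^{-1}.
\]
If $\Gamma(\lambda)$ is the right side of \eqref{eq:b}, we get $\Gamma=I+B\Gamma$, as required.
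\end{proof}

Now let $\cG\subset H^2(E)$, and define $G(z):\cG\to E$ by $G(z)c=c(z)$. In an orthonormal basis of $\cG$, this is the matrix whose columns are the basis functions. By the Beurling--Lax--Halmos theorem, the $S^*$-invariant subspaces of $H^2(\cG)$ are the spaces $K_\Theta=H^2(\cG)\ominus\Theta H^2(\mathcal E)$. Here $\Theta$ is \emph{inner}, that is, bounded, analytic and isometric a.e.\ on $\TT$. We allow $\mathcal E=\{0\}$, and identify inner functions that differ by a constant unitary right factor. We say that $\Theta$ \emph{divides} $b$ if $b=\Theta\beta$ with $\beta$ contractive and analytic, or equivalently if $b\cG\perp K_\Theta$. It is \emph{pure} if $\|\Theta(0)^*c\|<\|c\|$ for all $c\ne0$, or equivalently if no non-zero constant is orthogonal to $K_\Theta$.

Let $\mathcal S=\{f\in L^2(E):R^nf\to0\}$. This set is $R$-invariant, and by \eqref{eq:iter} it equals $\ker(I-\cO^*\cO)$. The contraction $\cO$ maps it unitarily onto $\ker(I-\cO\cO^*)$, which is $\ker\cT_B^*$ by Lemma \ref{lem:b}. If $f\in\mathcal S$ and $k=\cO f$, then \eqref{eq:iter} shows that $f\in H^2(E)$ and $f=Gk$. Since $\cO R=S^*\cO$, the $R$-invariant subspaces of $\mathcal S$ are exactly the spaces
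\[
M=GK_\Theta\qquad\text{with}\quad K_\Theta\subset\ker\cT_B^* .
\]

We next translate the other two conditions in \eqref{eq:three}. For $f\in M$, $k=\cO f$ and $c\in\cG$, the equality $\cO^*\cO f=f$ gives
\[
\langle f,\bar zc\rangle=\langle k,bc\rangle,\qquad\langle f,c\rangle=\langle k,c\rangle ,
\]
where the last $c$ is a constant function in $H^2(\cG)$. So $\bar z\cG\perp M$ if and only if $\Theta$ divides $b$, and $\overline{PM}=\cG$ if and only if $\Theta$ is pure. If $\Theta$ divides $b$, the inclusion $K_\Theta\subset\ker\cT_B^*$ is automatic.

Finally, if $M\subset H^2(E)$, then $\cG(M)\subset H^2(E)$. For $\cG=\cG(M)$ we have $R|_M=T$ by Lemma \ref{lem:G}, so $M\subset\mathcal S$ exactly when $T$ is stable. With Theorem \ref{thm:nuclear}, we have proved our main result.

\begin{theorem}\label{thm:main}
Let $\cG$ be any subspace of $H^2(E)$, and let $\Theta$ be any pure inner function that divides $b_\cG$. Then multiplication by $G$ is isometric on $K_\Theta$, and $M=GK_\Theta$ is a subspace of $H^2(E)$ with $\cG(M)=\cG$.

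The map $(\cG,\Theta)\mapsto GK_\Theta$ is a bijection from the set of these pairs onto the set of subspaces $M$ for which $P_MS^*|_M$ is stable. The latter set contains every subspace with nuclear defect operator. If $\dim E<\infty$, it is precisely the set of subspaces with a Hitt representation.
\end{theorem}

The two forms of Beurling's theorem both have $b=0$. The space $\theta H^2$ comes from $\cG=\CC\theta$ and $\mathcal E=\{0\}$, and the space $K_\theta$ comes from $\cG=\CC$ and $\Theta=\theta$. To read the defects from the parameters we use an elementary lemma.

\begin{lemma}\label{lem:rank}
Let $Z$ be an isometry and $\cN$ a $Z$-invariant subspace with $\cN\cap\ker Z^*=\{0\}$. If $M\subset L^2(E)$ and $A=P_MU^*|_M$ is unitarily equivalent to $Z^*|_{\cN^\perp}$, then the defect of $M$ for $U$ is $\dim(\cN\ominus Z\cN)$.
\end{lemma}

\begin{proof}
The operators $P_{M^\perp}U|_M$ and $P_\cN Z|_{\cN^\perp}$ both have the same rank as $I-AA^*$. The adjoint of the second vanishes on $Z\cN$. On $\cN\ominus Z\cN$ it coincides with $Z^*$, and so is injective there.
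\end{proof}

\begin{corollary}\label{cor:defects}
Let $\dim E<\infty$, and let $M=GK_\Theta$ as in Theorem \ref{thm:main}. Then $D$ is nuclear if and only if $(I-\Theta(0)\Theta(0)^*)^{1/2}$ is nuclear, and $D$ has finite rank if and only if $n=\dim\cG$ is finite. In the latter case, let $\Theta$ have size $n\times n'$. Then:
\begin{enumerate}
\item[(i)] the least defect of near invariance of $M$ is $\dim(\cG\cap zH^2(E))$;
\item[(ii)] the defect of $M$ for $S^*$ is $\dim S^*\cG$;
\item[(iii)] the defect of $M$ for $S$ is $n'$.
\end{enumerate}
\end{corollary}

\begin{proof}
From $f=zTf+Pf$ we get $D=S^*P|_M$, so $SD$ and $P|_M$ differ by an operator of finite rank. Now $P|_M$ has dense range in $\cG$, and it corresponds to the map $k\mapsto k(0)$ on $K_\Theta$. The product of this map with its adjoint is $I-\Theta(0)\Theta(0)^*$. This proves the first two assertions and (ii). As $(Pf)(0)=f(0)$, we have $PM_0=\cG\cap zH^2(E)$ when $n<\infty$, which gives (i). For (iii), apply Lemma \ref{lem:rank} with $Z=S$ and $\cN=\Theta H^2(\CC^{n'})$.
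\end{proof}

For finite defect one can also choose $\Theta$ first and solve for $G$. For a $d\times n$ matrix function $G$ on $\TT$, write $\|G\|^2=\int\tr G^*G\,d\sigma$. If $b$ is a contractive analytic $n\times n$ function, then $\det(I-zb)$ is a non-zero element of $H^\infty$, so $I-zb$ is invertible a.e.\ on $\TT$. Part (ii) below is an averaging argument of the kind used for Aleksandrov--Clark measures.

\begin{lemma}\label{lem:herglotz}
Let $b$ be a contractive analytic $n\times n$ function, let $a$ be a measurable $d\times n$ function on $\TT$, and put $G=a(I-zb)^{-1}$.
\begin{enumerate}
\item[(i)] The columns of $G$ form an orthonormal basis of a subspace of $L^2(\CC^d)$, whose Schur function has matrix $b$ in this basis, if and only if $a^*a=I-b^*b$ a.e.\ and $\|G\|^2=n$.
\item[(ii)] If $a^*a=I-b^*b$ and $a\ne0$ a.e., then $\|a\alpha(I-zb\alpha)^{-1}\|^2=n$ for Haar-almost every constant unitary $n\times n$ matrix $\alpha$.
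\end{enumerate}
\end{lemma}

\begin{proof}
The function $H=2(I-zb)^{-1}-I$ has non-negative real part, and $H(0)=I$. It is therefore the Herglotz integral of a positive matrix measure $\mu$ with $\mu(\TT)=I$. The absolutely continuous part of $\mu$ has density
\[
\re H=(I-zb)^{*-1}(I-b^*b)(I-zb)^{-1}.
\]
By \eqref{eq:b}, the first condition in (i) means that $d\mu=G^*G\,d\sigma$. The identity $a^*a=I-b^*b$ means that $G^*G\,d\sigma$ is the absolutely continuous part of $\mu$. When it holds, $\|G\|^2=n-\tr\mu_{\rm sing}(\TT)$. This proves (i), and shows that the quantity in (ii) is always at most $n$.

For (ii), fix $\zeta\in\TT$ at which $C=\zeta b(\zeta)$ is a non-unitary contraction; almost every $\zeta$ will do. Write $C=Q|C|$ with $Q$ unitary, and take $v\ne0$ in the range of $I-C^*C$. Suppose that $C\alpha x=\omega x$ with $|\omega|=1$ and $x\ne0$. Then $y=\alpha x$ lies in $\ker(I-C^*C)$, so $y\perp v$ and $\alpha Qy=\omega y$. Hence
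\[
\det[v,\alpha Qv,\dots,(\alpha Q)^{n-1}v]=0 .
\]
This determinant is a non-zero real-analytic function of $\alpha$ on the connected unitary group. So for almost every $\alpha$ the spectral radius of $C\alpha$ is less than $1$. For such $\alpha$, the mean value theorem shows that $\tr\re(2(I-\omega C\alpha)^{-1}-I)$ has average $n$ over $\omega\in\TT$. By invariance of Haar measure and Tonelli's theorem, the quantity in (ii) has average $n$ over $\alpha$. Being at most $n$, it equals $n$ almost everywhere.
\end{proof}

\begin{corollary}\label{cor:two}
The non-zero nearly $S^*$-invariant subspaces of finite defect in $H^2(\CC^d)$, equivalently the non-zero almost-invariant subspaces for $S^*$, are exactly the spaces
\[
M=GK_\Theta,\qquad G=a(I-z\Theta\beta)^{-1},
\]
where $n\ge1$ and
\begin{itemize}
\item $\Theta$ is an $n\times n'$ inner function with $\|\Theta(0)\|<1$;
\item $\Xi=\binom\beta a$ is an $(n'+d)\times n$ inner function, $a$ being its last $d$ rows;
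\item $\|G\|^2=n$.
\end{itemize}
The pair $(\Theta,\Xi)$ is determined by $M$ up to unitary changes of basis in $\CC^n$ and $\CC^{n'}$. If the first two conditions hold and $a\not\equiv0$, then the third holds for $(\Theta,\Xi\alpha)$ for almost every unitary matrix $\alpha$. In particular, a pure $n\times n'$ inner function occurs if and only if $n-d\le n'\le n$.
\end{corollary}

\begin{proof}
Given $M$, take $(\cG,\Theta)$ from Theorem \ref{thm:main}, write $b_\cG=\Theta\beta$, and put $a=G(I-zb_\cG)\in H^2$. By Lemma \ref{lem:herglotz}(i), $a^*a=I-\beta^*\beta$, so $\Xi$ is inner.

Conversely, given $\Theta$ and $\Xi$, put $b=\Theta\beta$, so that $a^*a=I-b^*b$. Since $(I-zb)^{-1}$ has positive real part, its entries lie in $H^p$ for $p<1$. As $\|G\|<\infty$, Smirnov's theorem puts the entries of $G$ in $H^2$. Lemma \ref{lem:herglotz}(i) and Theorem \ref{thm:main} now apply, and the latter also gives uniqueness.

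The assertion about $\Xi\alpha$ is Lemma \ref{lem:herglotz}(ii). The inequalities for $n'$ are forced by the sizes of $\Theta$ and $\Xi$. When they hold, we may start from a constant isometry $\Xi$ with $a\ne0$.
\end{proof}

For $d=n=n'=1$ the multiplier has the form found by Sarason, and $\|G\|^2=n$ is his normalization $\|g\|=1$.

\section{Almost-invariant subspaces of the bilateral shift}\label{sec:4}

From now on $E=\CC$ and $L^2=L^2(\TT)$. We keep the notation $P$, $R$, $\cO$, $b$ attached to a subspace $\cG\subset L^2$. Let $Z=S\oplus U$ act on $\cH=H^2(\cG)\oplus L^2$. The remainder in \eqref{eq:iter} need no longer tend to zero, but for nuclear defect it converges. The proof uses Poisson integrals of resolvents, as does the proof of Hitt's theorem by Aleman and Malman \cite{AM}.

\begin{proposition}\label{prop:J}
Let $M\subset L^2$ be an $R$-invariant subspace such that $P|_M$ is nuclear. For $f\in M$ and $k=\cO f$, the series $Gk:=\sum_{j\ge0}z^j\hat k(j)$ converges in $L^2$. The map
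\[
Jf=(k,\,f-Gk)
\]
is an isometry of $M$ into $\cH$, and $JR=Z^*J$ on $M$.
\end{proposition}

\begin{proof}
Put $A=R|_M$. By \eqref{eq:iter}, all the assertions follow once we know that $z^nA^nf$ converges in norm. As the operators $U^nA^n$ are contractions, it suffices to prove this for a dense set of $f$. On the unitary part of $A$ we have $P=0$, so $A=U^*$ there. Thus $A$ is absolutely continuous, and we may assume that $f$ satisfies \eqref{eq:dense}.

Factor $P|_M=XY$ through $\ell^2$, with $X$ and $Y$ Hilbert--Schmidt. Then $(X\xi)(z)=x(z)\xi$ for an $\ell^2$-valued row function $x$ with $\int\|x\|^2d\sigma<\infty$. Let $h_\lambda=(I-\lambda A)^{-1}f$ and $q(\lambda)=Yh_\lambda$. By \eqref{eq:dense}, $q\in H^2(\ell^2)$. If $q_n$ is the sum of the first $n$ terms of its Taylor series, then $z^nA^nf=f-xq_n$. This sequence tends to $g=f-xq$ in $L^1$ and is bounded in $L^2$. So $g\in L^2$, and $z^nA^nf\to g$ weakly.

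It remains to show that the norms converge. The equation for $h_\lambda$ reads $(1-\lambda\bar z)h_\lambda=f-\lambda\bar z\,x\,q(\lambda)$, whence
\[
(1-|\lambda|^2)\|h_\lambda\|^2=\int_\TT\frac{1-|\lambda|^2}{|z-\lambda|^2}\,\big|f(z)-\lambda\bar z\,x(z)q(\lambda)\big|^2\,d\sigma(z).
\]
Let $\lambda=r\zeta$ and $r\to1^-$. For almost every $\zeta$ we have $q(\lambda)\to q(\zeta)$ in $\ell^2$. By the Lebesgue point theorem, for almost every $\zeta$ the Poisson integrals at $\lambda$ of $|f-f(\zeta)|^2$ and of $\|\bar zx-\bar\zeta x(\zeta)\|^2$ also tend to $0$. So the displayed quantity tends to $|g(\zeta)|^2$ a.e. It is bounded by $N$, and \eqref{eq:abel} gives $\lim\|A^nf\|=\|g\|$.
\end{proof}

By Lemma \ref{lem:G}, if $P_{M^\perp}U^*|_M$ is nuclear and $\cG=\cG(M)$, then
\begin{equation}\label{eq:bil}
M=\{Gk+g:(k,g)\in K\},\qquad\|Gk+g\|^2=\|k\|^2+\|g\|^2,
\end{equation}
for a $Z^*$-invariant subspace $K\subset\cH$. Up to complex conjugation, this extends \cite[Proposition 4.2]{CGP}, where the defect is one and the defect vector is assumed bounded. Nuclearity is again sharp: for the subspaces of Theorem \ref{thm:sharp} and $f\neq0$, the sequence $z^nR^nf$ tends to $0$ weakly but not in norm.

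Now let $n=\dim\cG<\infty$. Identify $\cG$ with $\CC^n$ by an orthonormal basis, written as a row $G$. Then $Gk$ is the pointwise product, and Proposition \ref{prop:J} applies to $M=L^2$. Put
\[
a=G(I-zb),\qquad\Psi=\binom{b}{\bar za}.
\]
By Lemma \ref{lem:herglotz}(i), $\Psi^*\Psi=I$ a.e. Directly from the definitions,
\begin{equation}\label{eq:Jc}
J(Gc)=(c,0),\qquad J(\bar zGc)=\Psi c\qquad(c\in\CC^n).
\end{equation}
The next lemma makes $J$ a concrete version of the Sz.-Nagy--Foias model. The theorem after it follows their correspondence between invariant subspaces and factorizations \cite[Chapters VI and VII]{SNF}.

\begin{lemma}\label{lem:range}
We have $JL^2=\cH\ominus z\Psi H^2(\CC^n)$.
\end{lemma}

\begin{proof}
Since $J^*Z=R^*J^*$ and $R^*=(I-P)U$, \eqref{eq:Jc} gives $J^*(z^j\Psi c)=0$ for $j\ge1$. So $z\Psi H^2(\CC^n)\perp JL^2$. Let $\cH_1$ be the sum of these two subspaces.

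If $zf\perp\cG$, then $J^*ZJf=zf$ has the same norm as $ZJf$, so $ZJf\in JL^2$. Together with \eqref{eq:Jc}, this shows that $Z\cH_1\subset\cH_1$. Also $Z^*\cH_1\subset\cH_1$, by \eqref{eq:Jc} and $Z^*J=JR$. Thus $\cH_1$ reduces $Z$. It contains every $(c,0)$, and hence $H^2(\CC^n)\oplus0$.

By Wiener's theorem, $\cH_1^\perp=0\oplus L^2(\Sigma)$ for a Borel set $\Sigma$. On $\Sigma$ we have $a=0$, hence $G=0$. We also have $f-G\cO f=0$ on $\Sigma$ for every $f\in L^2$. Therefore $\Sigma$ is null.
\end{proof}

\begin{definition}
Let $n,n'\ge0$. An \emph{admissible system of type $(n,n')$} consists of:
\begin{itemize}
\item a Borel set $\Omega\subset\TT$;
\item bounded analytic functions $\Theta$ and $\beta$, of sizes $n\times n'$ and $n'\times n$, with $\|\Theta(0)\|<1$;
\item measurable rows $\delta$ and $\gamma$, of lengths $n'$ and $n$, with $\delta=0$ off $\Omega$ and $\gamma=0$ on $\Omega$.
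\end{itemize}
We require that $\Theta^*\Theta+\delta^*\delta=I$ and $\beta^*\beta+\gamma^*\gamma=I$ a.e., and that the row
\[
G=z(\delta\beta+\gamma)(I-z\Theta\beta)^{-1}
\]
satisfy $\|G\|^2=n$.
\end{definition}

\begin{theorem}\label{thm:bil}
For an admissible system of type $(n,n')$, the set
\begin{equation}\label{eq:M}
M=\{Gk+g:\ k\in H^2(\CC^n),\ g\in L^2(\Omega),\ \Theta^*k+\delta^*g\perp H^2(\CC^{n'})\}
\end{equation}
is a subspace of $L^2$, on which $\|Gk+g\|^2=\|k\|^2+\|g\|^2$. It is almost-invariant for $U$ with defect $n'$, and for $U^*$ with defect $n$.

Conversely, every almost-invariant subspace for $U$ or for $U^*$ has this form. The system is unique up to null sets and unitary changes of basis in $\CC^n$ and $\CC^{n'}$.

The subspace \eqref{eq:M} is a half-space except in two cases: when $\sigma(\Omega)=0$ and $\Theta$ is a square rational inner function, and when $\sigma(\Omega)=1$ and $\beta$ is a square rational inner function.
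\end{theorem}

\begin{proof}
By Lemma \ref{lem:G}, the defect of $M$ for $U^*$ is $\dim\cG(M)$. Fix $\cG$ of dimension $n$, and associate with $M$ the space $\cN=\cH\ominus JM$. By \eqref{eq:Jc}, the three conditions \eqref{eq:three} become
\begin{equation}\label{eq:N}
Z\cN\subset\cN,\qquad\Psi\CC^n\subset\cN,\qquad\cN\cap(\CC^n\oplus0)=\{0\}.
\end{equation}
Any subspace $\cN$ satisfying \eqref{eq:N} contains $z\Psi H^2(\CC^n)$, so $\cN^\perp\subset JL^2$ by Lemma \ref{lem:range}. Hence the subspaces $M$ with $\cG(M)=\cG$ correspond bijectively to the solutions of \eqref{eq:N}, through
\[
M=\{Gk+g:(k,g)\in\cN^\perp\}.
\]

We now solve \eqref{eq:N}. Let $\cN$ be $Z$-invariant. The space $\bigcap_jZ^j\cN$ lies in $0\oplus L^2$ and reduces $U$, so it equals $0\oplus L^2(\TT\setminus\Omega)$ for a Borel set $\Omega$. The vectors of an orthonormal basis of $\cN\ominus Z\cN$ are orthonormal in $\CC^{n+1}$ at almost every point, and they are pointwise orthogonal to $0\oplus L^2(\TT\setminus\Omega)$. Use them as the $n'\le n+1$ columns of a matrix $\binom\Theta\delta$. The Wold decomposition gives
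\begin{equation}\label{eq:wold}
\cN=\binom\Theta\delta H^2(\CC^{n'})\oplus\big(0\oplus L^2(\TT\setminus\Omega)\big),
\end{equation}
where $\Theta$ is analytic, $\Theta^*\Theta+\delta^*\delta=I$, and $\delta=0$ off $\Omega$. Conversely, all such data define a $Z$-invariant subspace, which determines them up to null sets and a change of basis in $\CC^{n'}$.

The projection of $(c,0)$ onto $\cN$ has norm $\|\Theta(0)^*c\|$. So the third condition in \eqref{eq:N} means that $\|\Theta(0)\|<1$. The second means that
\[
b=\Theta\beta,\qquad\bar za=\delta\beta+\gamma,
\]
for a matrix $\beta$ with entries in $H^2$ and a row $\gamma$ vanishing on $\Omega$, both necessarily unique. Then $\Psi^*\Psi=I$ gives $\beta^*\beta+\gamma^*\gamma=I$. Since $G=a(I-zb)^{-1}$, we have an admissible system. Computing $\cN^\perp$ from \eqref{eq:wold} gives \eqref{eq:M}.

In the other direction, start with an admissible system, and put $b=\Theta\beta$ and $a=z(\delta\beta+\gamma)$. Since $\delta$ and $\gamma$ have disjoint supports,
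\[
a^*a=\beta^*\delta^*\delta\beta+\gamma^*\gamma=I-b^*b .
\]
By Lemma \ref{lem:herglotz}(i), $G$ is an orthonormal basis of a space $\cG$ with Schur function $b$. The subspace \eqref{eq:wold} then satisfies \eqref{eq:N}. So \eqref{eq:M} is a subspace with $\cG(M)=\cG$, and the norm identity holds because $J$ is isometric. Its defect for $U$ is $n'$ by Lemma \ref{lem:rank}.

In particular, almost-invariance for $U^*$ implies almost-invariance for $U$. Passing to orthogonal complements gives the reverse implication, so the list is complete for both operators.

It remains to identify the half-spaces. For $\Sigma\subset\TT$, a $U$-invariant subspace of finite codimension in $L^2(\Sigma)$ is the whole space, because $U^*|_{L^2(\Sigma)}$ has no eigenvalues. If $\dim M<\infty$, apply this to $\cN\cap(0\oplus L^2)$ to get $\sigma(\Omega)=0$. Whenever $\sigma(\Omega)=0$, the function $\Theta$ is inner and $M$ is isometric to $K_\Theta$. This space is finite-dimensional exactly when $\Theta$ is square and rational.

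Likewise $JM^\perp=\cN\ominus z\Psi H^2(\CC^n)$. If this space is finite-dimensional, the same observation shows that $0\oplus L^2(\TT\setminus\Omega)$ is contained in $z\Psi H^2(\CC^n)$. As $Z$ has no unitary part on the latter space, $\sigma(\Omega)=1$. Whenever $\sigma(\Omega)=1$, the function $\beta$ is inner and $M^\perp$ is isometric to $K_{z\beta}$. This space is finite-dimensional exactly when $\beta$ is square and rational.
\end{proof}

\begin{remark}
The sizes of the two isometries force $|n-n'|\le1$, so there are three cases.
\begin{itemize}
\item If $n'=n-1$, then $\gamma\neq0$ a.e. Hence $\Omega$ is null, $\Theta$ is inner and $M=GK_\Theta$.
\item If $n'=n+1$, then $\delta\ne0$ a.e. Hence $\Omega$ has full measure and $\beta$ is inner. For $n=0$ this gives the classical spaces $\delta\,\overline{zH^2}$ with $|\delta|=1$.
\item If $n'=n$, one may start from any orthonormal row $G$ in $L^2$ and any set $\Omega$. The subspaces then correspond to the factorizations $b=\Theta\beta$ into square contractive analytic functions such that $\|\Theta(0)\|<1$, $\Theta$ is unitary a.e.\ off $\Omega$, and $\beta$ is unitary a.e.\ on $\Omega$. The rows are $\delta=\chi_\Omega\bar za\beta^*$ and $\gamma=\chi_{\TT\setminus\Omega}\bar za$.
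\end{itemize}
Every $\Omega$ with $0<\sigma(\Omega)<1$ occurs for a half-space of defect one. Take the outer function $\Theta$ with modulus $1/2$ on $\Omega$ and $1$ elsewhere, and put
\[
\beta=\frac1{2\Theta},\qquad\delta=\frac{\sqrt3}2\chi_\Omega,\qquad\gamma=\frac{\sqrt3}2\chi_{\TT\setminus\Omega}.
\]
Then $|G|^2=\frac34|1-z/2|^{-2}$, so $\|G\|=1$ and the system is admissible.
\end{remark}

For the bilateral shift and infinite nuclear defect we have proved the representation \eqref{eq:bil}, but no parametrization. We therefore end with a question: which pairs $(\cG,K)$ with $\dim\cG=\infty$ occur in \eqref{eq:bil}?

\end{document}
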